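\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\can}{{\rm can}}

\begin{document}

\title{On the Equivalence of Arbitrary APN Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The CCZ-equivalence of APN functions is well understood for quadratic functions and for power functions. In this paper we make no assumption on the form or the degree of the function. Our main result is a canonical form for all APN functions on a field of order $N=2^n$, computable deterministically in time $N^{2\log_2\log_2N+O(1)}$. It decides CCZ-equivalence and finds all equivalences in time $2^{O(n\log n)}$, compared with $2^{O(n^2)}$ for exhaustive search. We also prove that the automorphism group of every APN function has order at most $N^{15}$. Both results extend to every fixed differential uniformity. Finally we show that, for large $n$, a quadratic APN function has at most $n2^n(2^n-1)$ automorphisms, with equality exactly for the functions equivalent to a Gold function.
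\end{abstract}

\section{Introduction}

Let $K$ be the field of order $N=2^n$. A function $f:K\to K$ is \emph{differentially $\delta$-uniform} if no equation
$$f(x+a)+f(x)=b,\qquad a\neq 0,$$
has more than $\delta$ solutions. The least possible value is $\delta=2$, and the functions attaining it are called \emph{almost perfect nonlinear} (APN) \cite{N}. The standard examples are the Gold functions $x^{2^r+1}$ with $(r,n)=1$. They are \emph{quadratic}, meaning that $f(x+y)+f(x)+f(y)+f(0)$ is bilinear over $\F_2$.

APN functions are classified up to \emph{CCZ-equivalence} \cite{CCZ}, which identifies two functions when an affine permutation of $K\times K$ carries one graph to the other. If the linear part of this permutation can be chosen to preserve $0\times K$, the functions are \emph{EA-equivalent}. The symmetries of the graph of $f$ form the automorphism group of a binary code $C_f$.

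Theorems on equivalence have concentrated on functions of a special form. Bracken, Byrne, McGuire and Nebe \cite{BBMN} used $\Aut(C_f)$ to show that a quadratic APN function CCZ-equivalent to a Gold function is EA-equivalent to it. Yoshiara \cite{Y1} extended this to any two quadratic APN functions, as conjectured by Edel. Power functions were treated by Yoshiara \cite{Y2} and Dempwolff \cite{D}. Not every APN function is equivalent to one of these two kinds \cite{EP}.

The situation is similar for algorithms. There are practical methods for affine equivalence \cite{BDBP,Dinur} and for EA-equivalence \cite{CCP,Kal}, whose efficiency rests on assumptions about the input. For quadratic APN functions the question is one about $3$-tensors. Here, following \cite{Sun,GIQS}, Qiao and Zhang have recently obtained running time $2^{O(n)}$; see \cite{ZWZ}. For general APN functions one runs a generic code equivalence program, and we know of no published worst-case bound better than the $2^{O(n^2)}=N^{O(\log N)}$ of exhaustive search.

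The main result of this paper is that \emph{every} APN function has a canonical form under CCZ-equivalence which can be computed in time $N^{O(\log\log N)}$. The idea is that a sum of two points of the graph determines the two points. A known subspace of $K\times K$ therefore reveals further points, and these enlarge the subspace. We prove that whenever this process stalls, one more vector is enough to roughly double the dimension. Our model is the isomorphism test of Miller \cite{M} for projective planes, which rests on the square root bound for subplanes and was extended to symmetric designs by Babai and Luks \cite{BL}. Guessing a few values and propagating them is also the method of \cite{BDBP}. We do not reach polynomial time in general.

We then return to automorphism groups. The group of a Gold function is
$${\mathcal G}=(K,+):K^*:\Gal(K/\F_2)\qquad(n\geq5),$$
of order $nN(N-1)$. The authors of \cite{BBMN} raise the hope that the group of every quadratic APN function embeds in ${\mathcal G}$, and then give examples where it does not. We prove two substitutes. First, every APN function, quadratic or not, has at most $N^{15}$ automorphisms. Second, for large $n$ every quadratic APN function satisfies $|\Aut(C_f)|\leq|{\mathcal G}|$, and equality characterizes the Gold functions. Only this last result uses the classification of finite simple groups.

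Section \ref{graphs} fixes notation and records the counting lemma used throughout. Section \ref{closed} introduces closed subspaces and shows that they grow quickly. The main result is proved in Section \ref{canonical}. Section \ref{auto} bounds the automorphism group of an arbitrary function, and Section \ref{gold} characterizes the Gold functions.

\section{Graphs of functions and their codes}\label{graphs}

Throughout, $n\geq2$, $V:=K\times K$ is regarded as a vector space of dimension $2n$ over $\F_2$, and logarithms are to base $2$. We let $f:K\to K$ be differentially $2^d$-uniform, where $d\geq1$ is an integer. The APN case is $d=1$. The graph of $f$ is
$$S_f:=\{(x,f(x))\mid x\in K\}\subseteq V.$$

The code $C_f$ consists of the restrictions to $S_f$ of the affine maps $V\to\F_2$. A permutation of $S_f$ preserves $C_f$ if and only if it extends to an affine permutation of the affine span of $S_f$. The extension is unique, and we identify $\Aut(C_f)$ with the group of these extensions.

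We write $S=S_f+p_0$ for a translate of the graph by some $p_0\in S_f$, so that $0\in S$. The elements of $S$ are called \emph{points}.

\begin{lemma}\label{count}
Let $W$ be a subspace of $V$. There are at most $2^d(|W|-1)$ ordered pairs of distinct points whose sum lies in $W$. In particular, if $W$ contains $s$ points, then $s(s-1)<2^d|W|$.
\end{lemma}

\begin{proof}
The ordered pairs with sum $(a,b)\neq(0,0)$ correspond to the solutions of $f(x+a)+f(x)=b$. There are none if $a=0$, and at most $2^d$ otherwise.
\end{proof}

\section{Closed subspaces}\label{closed}

\begin{definition}
A subspace $W\leq V$ is \emph{closed} (for $S$) if it contains $p$ and $q$ whenever $p,q$ are distinct points with $p+q\in W$. An intersection of closed subspaces is closed. The \emph{closure} of a subset of $V$ is the smallest closed subspace containing it.
\end{definition}

Equivalently, $W$ is closed if every coset of $W$ other than $W$ itself contains at most one point.

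\begin{example}
Let $S$ be the graph of $x^3$, and let $L$ be a subfield with $[K:L]$ odd. If $x+y\in L^*$ and $x^3+y^3\in L$, then $x$ and $y$ satisfy a quadratic equation over $L$, so they lie in $L$. Hence $L\times L$ is closed.
\end{example}

The following lemma is the key step.

\begin{lemma}\label{double}
Let $W$ be a closed subspace of dimension $w$, where $2\leq w\leq 2n-d-2$. Then there is $x\in V$ such that the closure of $W\cup\{x\}$ has dimension at least $2w-d-3$.
\end{lemma}

\begin{proof}
By Lemma \ref{count}, fewer than $2^{d+w}\leq N^2/4$ ordered pairs of distinct points have their sum in $W$. So at least $N(N-1)-N^2/4\geq N^2/2$ ordered pairs have their sum outside $W$. These sums lie in fewer than $N^2/|W|$ cosets. Hence there is $x\notin W$ such that more than $|W|/4$ unordered pairs $\{p,q\}$ of points satisfy $p+q\in x+W$. Both members of each such pair lie in the closure $W'$ of $W\cup\{x\}$.

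The two members of a pair lie in different cosets of $W$, so we may name them so that $p\notin x+W$. Then $q$ lies in the coset $p+x+W\neq W$. As $W$ is closed, this coset contains at most one point. Thus $p$ determines the pair, and $W'$ contains $s\geq|W|/4+1$ points. Now Lemma \ref{count} gives
$$2^d|W'|>s(s-1)>|W|^2/16,$$
that is, $\dim W'>2w-d-4$.
\end{proof}

\begin{proposition}\label{generate}
$V$ is the closure of a set of at most $\lceil\log n\rceil+2d+6$ vectors.
\end{proposition}

\begin{proof}
If $2n\leq d+4$ we take a basis. Otherwise we begin with the closure of $d+4$ independent vectors, and apply Lemma \ref{double} for as long as the current dimension $w$ is at most $2n-d-2$. The number $w-d-3$ is at least $1$ at the start, and each application at least doubles it. It is less than $2n$ before each application, so there are at most $\lceil\log n\rceil+1$ applications. We end with a subspace of codimension at most $d+1$, and add at most $d+1$ further vectors.
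\end{proof}

\section{A canonical form for CCZ-equivalence}\label{canonical}

A \emph{frame} for $f$ is a tuple $(p_0;v_1,\ldots,v_{2n})$, where $p_0\in S_f$ and the $v_i$ form a basis of $V$. Given a frame, we put $S=S_f+p_0$ and $W_i=\langle v_1,\ldots,v_i\rangle$. We order the vectors of $W_i$ lexicographically by their coordinates in the basis $v_1,\ldots,v_i$.

\begin{definition}\label{admissible}
Step $i$ of a frame is \emph{free} if $W_{i-1}$ is closed for $S$. If step $i$ is not free, let $u_i$ be the first non-zero vector of $W_{i-1}$ that is the sum of two points outside $W_{i-1}$. The frame is \emph{admissible} if, at every step that is not free, both $v_i$ and $v_i+u_i$ are points. We let $\rho(f)$ be the least number of free steps in an admissible frame.
\end{definition}

\begin{lemma}\label{rho}
$\rho(f)\leq\lceil\log n\rceil+2d+6$.
\end{lemma}

\begin{proof}
Choose any $p_0$, and let $T$ be the set given by Proposition \ref{generate}. We build a frame one vector at a time. If $W_{i-1}$ is not closed, we take for $v_i$ one of two points outside $W_{i-1}$ with sum $u_i$. If $W_{i-1}\neq V$ is closed, then it does not contain $T$, and we take $v_i\in T\setminus W_{i-1}$. No element of $T$ is used twice.
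\end{proof}

We can now prove the main result. Functions are given by their tables of values.

\begin{theorem}\label{main}
There is a deterministic algorithm which assigns to each function $f:K\to K$ a subset $\can(f)$ of $\F_2^{2n}$, such that $f$ and $g$ are CCZ-equivalent if and only if $\can(f)=\can(g)$. If $f$ is differentially $2^d$-uniform, its running time is at most
$$N^{2\rho(f)+2d+O(1)}\leq N^{2\log n+6d+O(1)}.$$
If $f$ and $g$ are CCZ-equivalent, all affine permutations carrying $S_f$ to $S_g$ can be listed within the same bound.
\end{theorem}

\begin{proof}
For a given $r$, we enumerate the admissible frames with at most $r$ free steps by choosing $p_0,v_1,v_2,\ldots$ in turn. In time $N^{O(1)}$ we can decide whether the next step is free and, if it is not, find $u_i$. There are $N$ choices for $p_0$, at most $N^2$ choices at a free step, and at most $2^d$ choices at any other step. We abandon a branch when it needs more than $r$ free steps. The search tree therefore has depth at most $2n+1$ and at most
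$$N\cdot N^{2r}\cdot(2^d)^{2n}=N^{2r+2d+1}$$
leaves. Trying $r=0,1,2,\ldots$ in turn, we find the set $\Phi(f)$ of admissible frames with $\rho(f)$ free steps. By Lemma \ref{rho} this takes the stated time.

For each frame in $\Phi(f)$, write the elements of $S_f+p_0$ in coordinates with respect to $v_1,\ldots,v_{2n}$. This gives a subset of $\F_2^{2n}$. Let $\can(f)$ be the lexicographically least of these subsets.

Since $\can(f)$ is the image of $S_f$ under an affine bijection, $\can(f)=\can(g)$ implies that $f$ and $g$ are CCZ-equivalent. Conversely, let $A$ be an affine permutation with linear part $M$ and $A(S_f)=S_g$. Then $M(S_f+p_0)=S_g+Ap_0$. Hence
$$(p_0;v_1,\ldots,v_{2n})\mapsto(Ap_0;Mv_1,\ldots,Mv_{2n})$$
preserves everything mentioned in Definition \ref{admissible}. It maps $\Phi(f)$ bijectively to $\Phi(g)$ without changing the associated subsets of $\F_2^{2n}$, and so $\can(f)=\can(g)$.

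Finally, fix a frame in $\Phi(f)$ that yields $\can(f)$. An affine permutation is determined by its effect on this frame. It carries $S_f$ to $S_g$ exactly when the image is a frame in $\Phi(g)$ that yields $\can(g)$, and these frames have been enumerated.
\end{proof}

\begin{corollary}\label{apn}
For arbitrary APN functions on $K$, one can decide CCZ-equivalence, decide EA-equivalence, and compute $\Aut(C_f)$, in time $N^{2\log\log N+O(1)}$.
\end{corollary}

\begin{proof}
Take $d=1$. For $\Aut(C_f)$, take $g=f$ and restrict the listed maps to $S_f$. For EA-equivalence, let each frame record the coordinates of the subspace $0\times K$ as well as those of $S_f+p_0$, and take the least such pair.
\end{proof}

\section{Automorphisms of arbitrary APN functions}\label{auto}

Theorem \ref{main} already bounds $|\Aut(C_f)|$ by $N^{O(d+\log n)}$. We now remove the term $\log n$, by showing that a subgroup of small index contains no involution. We use the following results on groups of odd order, which are solvable by the Feit--Thompson theorem \cite{FT}.

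\begin{proposition}[{\cite[Theorem 3.5]{MW}}]\label{PW}
Let $Q$ be a solvable group acting faithfully and completely reducibly on a finite vector space $U$. Then $|Q|\leq|U|^{9/4}$. If $|Q|$ and $|U|$ are both odd, then $|Q|\leq|U|^{3/2}$.
\end{proposition}

\begin{theorem}\label{poly}
If $f$ is differentially $2^d$-uniform, then $|\Aut(C_f)|\leq N^{6d+9}$. In particular, an APN function has at most $N^{15}$ automorphisms.
\end{theorem}

\begin{proof}
An automorphism is determined by the images of at most $2n+1$ points, so we may assume that $n\geq3d+5$. Let $U$ be the span of $S$, and let $G_0\leq\GL(U)$ be the stabilizer of the point $0$. It has index at most $N$ in $\Aut(C_f)$.

{\bf (1)} For $g\in G_0$, let $r(g)$ be the rank of $g+1$ and $m(g)$ the number of points moved by $g$. Applying Lemma \ref{count} to the pairs $(p,gp)$ and the image of $g+1$ gives
\begin{equation}\label{moved}
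m(g)<2^{d+r(g)}.
\end{equation}
By the same lemma, any $N/2$ points span a subspace with more than $2^{2n-d-3}$ elements, and hence of codimension at most $d+2$ in $U$. So if $m(g)\leq N/2$ then $r(g)\leq d+2$. If $m(g)>N/2$ then $r(g)\geq n-d$ by \eqref{moved}.

{\bf (2)} Put $L:=\{g\in G_0\mid r(g)\leq d+2\}$. For $g,h\in L$ we have $r(gh)\leq2d+4<n-d$, so $gh\in L$ by (1). Thus $L$ is a subgroup.

Each of its elements moves fewer than $2^{2d+2}$ points. A point not fixed by $L$ is moved by at least half of the elements of $L$, so there are fewer than $2^{2d+3}\leq N/2$ such points. The fixed points of $L$ therefore span a subspace $U_0$ of codimension at most $d+2$.

{\bf (3)} Put $k=2d+1$, so that $d+2\leq k\leq\dim U$. Choose linearly independent points $p_1,\ldots,p_k$ which span $U$ together with $U_0$. Choose linear forms $\xi_1,\ldots,\xi_k$ on $U$ with $\xi_i(p_j)=1$ exactly when $i=j$. Let $Q\leq G_0$ be the stabilizer of all the $p_i$ and all the $\xi_i$. Then $Q\cap L=1$ and $|G_0:Q|\leq N^k\cdot N^{2k}$.

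The group $Q$ preserves the decomposition $U=\langle p_1,\ldots,p_k\rangle\oplus U_1$, where $U_1=\bigcap_i\ker\xi_i$, and acts trivially on the first summand. If $z\in Q$ were an involution, then $(z+1)^2=0$ would give
$$r(z)\leq\tfrac12\dim U_1\leq\tfrac12(2n-2d-1)<n-d.$$
By (1) this puts $z$ in $L$, a contradiction.

So $Q$ has odd order. It is solvable, and it is completely reducible on $U$ by Maschke's theorem. Proposition \ref{PW} gives $|Q|\leq N^{9/2}$, and hence $|\Aut(C_f)|\leq N^{1+3k+9/2}\leq N^{6d+9}$.
\end{proof}

\section{The most symmetric quadratic APN functions}\label{gold}

For quadratic APN functions we can find the exact maximum.

\begin{theorem}\label{goldmax}
There is a constant $n_0$ such that every quadratic APN function $f$ on $\F_{2^n}$ with $n\geq n_0$ satisfies
$$|\Aut(C_f)|\leq n2^n(2^n-1).$$
Equality holds if and only if $f$ is EA-equivalent to a Gold function.
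\end{theorem}

In this section $f$ is quadratic and APN, $f(0)=0$, $S=S_f$, and
$$B(x,y):=f(x+y)+f(x)+f(y).$$
Let $H$ be the group of linear permutations of $V$ that preserve both $S$ and $0\times K$. For $n\geq4$ one has $\Aut(C_f)=(K,+):H$, by results of Yoshiara \cite{Y1} and of Dempwolff and Edel \cite{DE}; see also \cite{KZ}.

The action of $H$ on $S$ is the same as its linear action on $X:=V/(0\times K)$, which we identify with $K$. Since $(0,B(x,y))$ is the sum of the points over $x$, $y$ and $x+y$, the map $B$ is $H$-equivariant.For the proof of Theorem \ref{goldmax} we need four lemmas. Fixed points of automorphisms of APN functions, and of involutions in particular, were studied in \cite{DE}; the first two lemmas are in the same spirit.

\begin{lemma}\label{faithful}
Let $n\geq3$. The points lying over a subspace $U\leq X$ of dimension $k\geq3$ span a space of dimension at least $2k$. A non-identity element of $H$ has a fixed space in $X$ of dimension at most $(n+1)/2$.
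\end{lemma}

\begin{proof}
The span projects onto $U$ and contains $0\times Y$, where $Y=\langle B(U,U)\rangle$. For $a\neq0$ the map $B(a,\cdot)$ has kernel $\{0,a\}$. So if $\dim Y<k$, then $\dim Y=k-1$ and $B(a,U)=Y$ for all non-zero $a\in U$. This gives a $(k-1)$-dimensional space of alternating forms on $U$ whose non-zero members are non-degenerate. Such a space has dimension at most $k/2$ \cite{N0}, a contradiction.

An element $h\neq1$ of $H$ moves at least $N/2$ points. By Lemma \ref{count}, $h+1$ has rank at least $n-1$ on $V$. Its kernel has dimension at most $n+1$, and the second claim follows from the first.
\end{proof}

\begin{lemma}\label{two}
A $2$-subgroup $P$ of $H$ has order at most $2^{10}n$.
\end{lemma}

\begin{proof}
For $n\leq5$ this follows from $P\leq\GL_5(\F_2)$. We use induction, and assume that $n\geq6$ and $P\neq1$.

Let $z\in H$ be an involution, and let $I\leq C$ be the image and the kernel of $z+1$ on $V$. As above, $\dim I\in\{n-1,n\}$. The fixed space of $z$ in $X$ has dimension $k\geq n/2\geq3$.

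Suppose that $\dim I=n-1$. Then the $2^k$ fixed points lie in four cosets of $I$, so they give at least $2(2^k-4)\geq2^k$ ordered pairs of distinct points with sum in $I$. The pairs $(p,zp)$ give $N-2^k$ more, whereas Lemma \ref{count} allows only $N-2$. Hence $I=C$ has dimension $n$. By Lemma \ref{faithful}, $k=n/2$ and the fixed points span $C$. They form the graph of a quadratic APN function in $n/2$ variables, with $C\cap(0\times K)$ in the role of $0\times K$.

Now choose $z$ in the centre of $P$, and let $P_0$ be the kernel of $P$ on $C$. By induction, $|P:P_0|\leq2^{10}n/2$. Since $z+1$ induces a $P$-isomorphism $V/C\to C$, we have $p+gp\in C$ for all $g\in P_0$ and all points $p$. Every involution has exactly $\sqrt N$ fixed points, so $P_0$ acts semiregularly on the points outside $C$. Lemma \ref{count} gives $(N-\sqrt N)(|P_0|-1)<2N$, and so $|P_0|\leq2$.
\end{proof}

\begin{lemma}\label{core}
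The largest normal subgroup $O$ of odd order in $H$ has index $N^{o(1)}$.
\end{lemma}

\begin{proof}
By Lemma \ref{two}, the generalized Fitting subgroup $F^*$ of $H/O$ is a central product of a $2$-group of order $O(n)$ and $O(\log n)$ quasisimple groups. Their simple quotients $T$ have Sylow $2$-subgroups of order $O(n)$. By the classification, each $T$ is sporadic, or alternating of degree $O(\log n)$, or of Lie type in characteristic $2$ and of order $n^{O(1)}$, or of Lie type and rank $O(\log n)$ over a field of odd order $q$.

In the last case $T$, being a section of $\GL_n(\F_2)$, has a non-trivial projective representation of degree at most $n$ in characteristic $2$ \cite{FTits}. The bounds of \cite{LS} then give $q=O(n)$. Thus $\log|F^*|\leq(\log n)^{O(1)}$. Since $F^*$ contains its centralizer in $H/O$, we obtain
$$|H/O|\leq|F^*|\,|\Aut(F^*)|\leq|F^*|^{1+\log|F^*|}=N^{o(1)}.$$
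\end{proof}

\begin{lemma}\label{primitive}
Let $R\leq\GL_e(\F_2)$ be irreducible, primitive and of odd order, with $e\geq2$. Then $3|R|\leq63^{e/3}$ and $|R|\leq e^62^e$. If $|R|>e^62^{e/2}$, then $R$ has a cyclic irreducible normal subgroup whose index divides $e$.
\end{lemma}

\begin{proof}
We use the structure theorem for primitive solvable linear groups \cite[\S\S1--2]{MW}. There is a normal series $Z\leq F\leq A\leq R$ with the following properties.
\begin{itemize}
\item[(a)] $Z$ is cyclic and spans a field $\F_{2^a}$ with $a\geq2$, and $R/A$ embeds in its Galois group.
\item[(b)] $F/Z$ is a product of elementary abelian groups, of order $t^2$, where $at$ divides $e$.
\item[(c)] $A/F$ acts faithfully and completely reducibly on $F/Z$.
\end{itemize}
Here $t$ is odd, so $|A/F|\leq t^3$ by Proposition \ref{PW}. Hence $|R|\leq a_0(2^a-1)t^5$, where $a_0$ is the odd part of $a$. This gives the last two claims, since $a>e/2$ forces $a=e$ and $t=1$.

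For the first claim we check that $3a_0(2^a-1)t^5\leq63^{at/3}$. When $t=1$ the left side is $9$ for $a=2$ and $63$ for $a=3$, and it is at most $3a2^a<63^{a/3}$ for $a\geq4$. Replacing $t$ by $t+2$ multiplies the left side by at most $243$ and the right side by at least $63^{4/3}>250$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{goldmax}]
A Gold function admits the group ${\mathcal G}$. So it suffices to assume that $|H|\geq n(2^n-1)$, with $n$ large, and to show that equality holds and that $f$ is EA-equivalent to a Gold function. By Lemma \ref{core},
\begin{equation}\label{large}
\log|O|\geq(1-o(1))n.
\end{equation}

The $O$-module $X$ is completely reducible. Write it as a direct sum of blocks $X_i$ permuted by $O$, such that each orbit of blocks spans an irreducible submodule and the stabilizer of $X_i$ induces an irreducible primitive group $R_i$ on it. Put $e_i=\dim X_i$. Blocks of dimension $1$ are fixed pointwise by $O$, because a permutation module of dimension greater than $1$ is reducible.

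Let $\eta=10^{-4}$. Call a block \emph{large} if $e_i>\eta n$ and \emph{small} otherwise, and let $\lambda n$ be the total dimension of the large blocks. Their number is bounded, and $\log|R_i|\leq(1+o(1))e_i$ for each of them.

{\bf (1)} We first show that $\lambda n>(n+1)/2$. Suppose not. Order the small blocks by increasing value of $(\log|R_i|)/e_i$, and let $\Delta$ be the shortest initial segment of total dimension at least $(1-\lambda)n/2+2$. Since $|R_i|\leq4^{e_i}$,
$$\prod_{i\in\Delta}|R_i|\leq4^{\eta n+2}\prod_{i\ {\rm small}}|R_i|^{1/2}.$$
By Lemma \ref{faithful}, the subgroup of $O$ stabilizing every block acts faithfully on the sum of the large blocks and the blocks in $\Delta$. A permutation group of odd order and degree $m$ has order at most $3^{m/2}$ \cite{Dixon}. So this subgroup has index at most a constant times $3^{m/2}$, where $m$ is the number of small blocks with $e_i\geq2$. The inequality $3|R_i|\leq63^{e_i/3}$ now gives
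$$\log|O|\leq\Bigl(\lambda+(1-\lambda)\frac{\log63}{6}+2\eta+o(1)\Bigr)n.$$
As $\lambda\leq1/2+o(1)$ and $(\log63)/6<0.997$, the right side is less than $0.999n$. This contradicts \eqref{large}.

{\bf (2)} Next we show that one block has dimension $(1-o(1))n$. Let $\Sigma$ be a minimal set of large blocks with total dimension greater than $(n+1)/2$. The subgroup $O_1$ stabilizing each large block has bounded index in $O$, and it is faithful on the sum of the blocks in $\Sigma$. By \eqref{large}, this sum has dimension $(1-o(1))n$.

Suppose that $|\Sigma|\geq2$, and let $X_1\in\Sigma$. By minimality, $e_1=(1/2+o(1))n$. The kernel $Q$ of $O_1$ on $X_1$ therefore has order at least $N^{1/2-o(1)}$. By Lemma \ref{faithful}, $Q$ fixes pointwise a subspace of $V$ of dimension $2e_1$. By Maschke's theorem, the subspace
$$I:=\langle v+gv\mid v\in V,\ g\in Q\rangle$$
thus has at most $N^{1+o(1)}$ elements.

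On the other hand, each non-identity element of $Q$ fixes at most $\sqrt{2N}$ points. So $Q$ has at most $N/|Q|+\sqrt{2N}\leq N^{1/2+o(1)}$ orbits on $S$. By the Cauchy--Schwarz inequality, at least $N^{3/2-o(1)}$ ordered pairs of distinct points lie in a common orbit. Their sums lie in $I$, contradicting Lemma \ref{count}. Hence $\Sigma=\{X_1\}$, and $e:=e_1=(1-o(1))n$.

{\bf (3)} The block $X_1$ is an irreducible $O$-submodule of dimension greater than $n/2$. It is therefore $H$-invariant, and $H$ acts faithfully on it by Lemma \ref{faithful}. By \eqref{large} and Lemma \ref{primitive}, $O$ has a normal subgroup $Z\leq\F_{2^e}^*$ of index dividing $e$, where $\F_{2^e}$ is a field of endomorphisms of $X_1$.

The $e$-th powers in $O$ generate a normal subgroup of $H$ that lies in $Z$ and has order at least $|O|/e^2>2^{e/2}$. This subgroup spans $\F_{2^e}$, so $H$ acts semilinearly:
$$H\leq\F_{2^e}^*:\Gal(\F_{2^e}/\F_2).$$
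Thus $|H|\leq e(2^e-1)$. Our assumption forces $e=n$ and $|H|=n(2^n-1)$.

{\bf (4)} After a linear change of variable, $K^*\leq H$ acts on $X=K$ by multiplication. The maps
$$x\wedge y\mapsto x^{2^r}y+xy^{2^r},\qquad1\leq r\leq n/2,$$
decompose the exterior square $\Lambda^2X$ into pairwise non-isomorphic irreducible $K^*$-modules. These have dimension $n$, except that $r=n/2$ gives dimension $n/2$.

The linear map $\Lambda^2X\to K$ defined by $B$ is onto by Lemma \ref{faithful}, and its kernel is $K^*$-invariant. Hence $B(x,y)=A(x^{2^r}y+xy^{2^r})$ for some $r$ and some linear permutation $A$. It follows that $f(x)+A(x^{2^r+1})$ is linear, and $(r,n)=1$ because $f$ is APN.
\end{proof}

\begin{remark}
Two questions remain open. We do not know whether Theorem \ref{goldmax}, with CCZ-equivalence in place of EA-equivalence, holds for non-quadratic functions. We also do not know whether $\rho(f)$ is bounded by an absolute constant for APN functions. If it is, then the algorithm of Theorem \ref{main} runs in polynomial time as it stands.
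\end{remark}

\end{document}
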